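\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\FI}{\mathcal{FI}^{u,T}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\PT}{P^{(T)}}
\newcommand{\capT}{\operatorname{cap}^{(T)}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The critical length of Finitary Random Interlacements on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the percolation transition of finitary random interlacements $\FI$ on every vertex-transitive graph of at least quintic growth, amenable or not. For all small $u$ there is a single critical length $T_c(u)$, and $uT_c(u)\to1/(2D\kappa)$ as $u\to0$, where $D$ is the degree and $\kappa$ is a non-intersection probability of three random walks. On the remaining transient transitive graphs we find the order of the threshold. The restriction to small $u$ is needed: on a Cayley multigraph of $\mathbb Z^d$, increasing $T$ can destroy the infinite cluster.
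\end{abstract}
\maketitle

\section{Introduction}

Finitary random interlacements (FRI) were defined by Bowen \cite{Bow}. On a graph of constant degree $D$, every vertex releases a Poisson number of simple random walks with mean $Du/(T+1)$. Each walk makes a geometric number of steps with mean $T$, and the crossed edges form the random graph $\FI$. Bowen showed that on non-amenable groups $\FI$ percolates for each $u>0$ once $T$ is large, and he asked about amenable groups. Procaccia, Ye and Zhang \cite{PYZ} treated $\mathbb Z^d$, $d\ge3$. They found $0<T_0(u)\le T_1(u)<\infty$ such that all clusters are finite for $T<T_0$ and there is a unique infinite cluster for $T>T_1$. They expected that one can take $T_0=T_1$.

Much more is now known on $\mathbb Z^d$. The model is in general not stochastically monotone in $T$ \cite{CXZ}. It is monotone for $T\le1$, which gives $T_0=T_1$ for large $u$ \cite{CZ1}. The critical intensity $u_*(T)$ is continuous \cite{CPZ}, and its order as $T\to\infty$ was found in \cite{CZ2}. The results closest to ours are the sharp asymptotics of $u_*(T)$, due to Bi, Cai, Li, R\'ath and Zhang \cite{BCLRZ} for $d\ge4$ and to Bi, Cai, Li and Zhang \cite{BCLZ} for $d=3$. Both rely on renormalization with Euclidean boxes, and both list the existence of a critical length as open.

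In this paper $G$ is an infinite, connected, locally finite, vertex-transitive graph with degree $D$ and root $o$. Multiple edges are allowed, and unimodularity is not assumed. By the theorems of Gromov and Trofimov, either balls of radius $r$ have volume of order $r^d$ for an integer $d$, or their volume exceeds every polynomial, in which case we put $d=\infty$. The graph is transient exactly when $d\ge3$; see \cite[Section 5]{Woe}. For independent simple random walks $X^1,X^2,X^3$ from $o$, let
\begin{equation}\label{kappa}
\kappa=P\big(o\notin X^1[1,\infty),\ X^3[1,\infty)\cap(X^1[0,\infty)\cup X^2[0,\infty))=\emptyset\big).
\end{equation}

\begin{theorem}[Critical Intensity]\label{t1}
If $5\le d\le\infty$, then $\kappa>0$ and
\[
\lim_{T\to\infty}Tu_*(T)=\frac1{2D\kappa}.
\]
\end{theorem}

\begin{theorem}[Critical Length]\label{t2}
If $5\le d\le\infty$, then $T^{\kappa/4}u_*(T)$ is non-increasing for large $T$. Consequently, for every sufficiently small $u$ there is a $T_c(u)$ such that almost surely $\FI$ has no infinite cluster if $T<T_c(u)$, and has one if $T>T_c(u)$. Moreover $uT_c(u)\to1/(2D\kappa)$ as $u\to0$.
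\end{theorem}

\begin{theorem}[Low Dimensions]\label{t3}
As $T\to\infty$, $u_*(T)\asymp T^{-1/2}$ if $d=3$, and $u_*(T)\asymp T^{-1}\log T$ if $d=4$.
\end{theorem}

One would like Theorem \ref{t2} for all $u>0$. In this generality that is false.

\begin{theorem}[Re-entrance]\label{t4}
Let $d\ge3$, and replace each edge of $\mathbb Z^d$ in the first coordinate direction by $N$ parallel edges. If $N$ is large and $Du=N^{1/8}$, then $\FI$ percolates at $T=1$, does not percolate at $T=N^{3/8}$, and percolates for all large $T$.
\end{theorem}

\begin{remark}
On $\mathbb Z^d$, $\kappa$ is the asymptotic capacity per step of the random walk range, and Theorems \ref{t1} and \ref{t3} reduce to results of \cite{BCLRZ} and \cite{CZ2}. We do not use those results. Theorems \ref{t1} and \ref{t2} cover, for instance, all Cayley graphs of intermediate or exponential growth. We make no claim about the number of infinite clusters.
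\end{remark}

Our proofs use no boxes. We compare partial derivatives of a connection probability, in the manner of Aizenman and Grimmett \cite{AG}. In Section \ref{s3} this lets us send $T$ to infinity at bounded cost, which bounds $u_*$ up to a constant. The idea of trading long-range connections for a small increase of a short-range parameter comes from \cite{DGRSY}. In Sections \ref{s4}--\ref{s6} we show that a barely supercritical FRI can replace a cloud of much longer walks, to which Section \ref{s3} applies. This step uses an exploration martingale like that of \cite{AKN}, and proves Theorem \ref{t1}. Theorem \ref{t2} is proved in Section \ref{s7}, and Theorems \ref{t3} and \ref{t4} in Section \ref{s8}.

\subsection{Open problems}
For $d=3,4$ we obtain only the order of $u_*$. We expect the lower bound of Lemma \ref{branch} to be asymptotically sharp on every transitive graph with $d=4$. Theorem \ref{t4} uses multiple edges, so it does not contradict the conjecture of \cite{PYZ} for the usual lattice. We do not know whether re-entrance can occur on a simple transient transitive graph.

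\section{Preliminaries on Finitary Random Interlacements}\label{s2}

Let $\mathsf P$ be the symmetric transition matrix of simple random walk, let $P_x$ be the law of the walk from $x$, and let $q(n)=\sup_{x,y}\mathsf P^n(x,y)$. We use the bound
\begin{equation}\label{hk}
q(n)\le C(n+1)^{-\min(d,5)/2},
\end{equation}
and in Section \ref{s8} the two-sided Gaussian estimates for $d<\infty$; see \cite[Section 14]{Woe}. For $d\ge5$, \eqref{hk} gives $\eta(\ell):=\sum_{n\ge\ell}(n+1)q(n)\le C\ell^{-1/2}$.

Put
\[
\rho=Du,\qquad \rho_*=Du_*,\qquad s=\frac T{T+1},\qquad Q=s\mathsf P,\qquad g=\sum_{n\ge0}Q^n.
\]
Let $\PT_x$ be the law of the walk killed with probability $1-s$ before each step. We identify a path with its range when convenient, and $X[i,j]$ includes only the times at which $X$ is alive. FRI is the Poisson point process $\omega$ on finite paths with intensity $\rho\nu$, where $\nu=(1-s)\sum_x\PT_x$. We call it the \emph{cloud} with parameters $(\rho,T)$. A \emph{chain} is a sequence of paths of $\omega$, each meeting the next. Existence of an infinite cluster is a tail event, so it has probability $0$ or $1$.

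The measure $\nu$ is invariant under time reversal. We constantly use the following \emph{splitting rule}: if $\gamma_i=y$, then $\nu(\gamma)$ is the product of the $\PT_y$-probabilities of the reversed past and of the future of $\gamma$ at time $i$.

For vertex sets $F,F'$ define
\[
h_F(x)=\PT_x(X\text{ meets }F),\qquad \capT(F)=\nu(\gamma\text{ meets }F),\qquad M(F,F')=\nu(\gamma\text{ meets }F\text{ and }F').
\]
Note that $Qh_F\le h_F$ and
\begin{equation}\label{Mh}
\tfrac12M(F,F')\le\sum_{y\in F}h_{F'}(y)\le(T+1)M(F,F').
\end{equation}
Constants $c,C$ may depend on $G$ and on fixed small parameters. They do not depend on $T$, or on the ball fixed in Section \ref{piv}.

\subsection{Facts about capacity}
Let $\kappa_T$ be the probability \eqref{kappa} for three killed walks, so that $\kappa_T\downarrow\kappa$ as $T\to\infty$. Set
\[
\mu=2\rho(T+1)\kappa_T.
\]
Given a finite set $F_0$, let $F_{j+1}$ be the union of the paths of $\omega$ that meet $F_j$ but none of $F_0,\dots,F_{j-1}$. The next lemma is a form of the usual branching bound; compare \cite{CZ2,BCLRZ}.

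\begin{lemma}\label{branch}
We have $E^{(T)}_o\capT(X)=(T+1)\kappa_T$. Given the first $j$ generations, $\capT(F_{j+1})$ has mean at most $\mu\capT(F_j)$. In particular,
\[
\rho_*(T)\ge\frac1{2(T+1)\kappa_T}.
\]
\end{lemma}

\begin{proof}
The expected capacity is the $\PT_o\otimes\nu$-measure of intersecting pairs $(X,\gamma)$. Split $X$ at its last visit $y$ to $\gamma$, and split $\gamma$ at its last visit to $y$. This gives $\sum_yg(o,y)\kappa_T=(T+1)\kappa_T$.

A path meeting $F$ is covered by its part after the first visit to $F$ and its reversed part before the last visit. Each part is a killed walk from a random point of $F$. By subadditivity,
\[
\int\ind\{\gamma\text{ meets }F\}\capT(\gamma)\,d\nu\le2(T+1)\kappa_T\capT(F).
\]
This is the second claim. If $\mu<1$, the cluster of $F_0$ therefore contains a finite expected number of paths.
\end{proof}

\begin{lemma}\label{thick}
Let $F^\delta=\{h_F>\delta\}$, where $0<\delta<1$. Then $M(F^\delta,F')\le2\delta^{-1}M(F,F')$.
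\end{lemma}

\begin{proof}
By reversal, at least half of $M(F^\delta,F')$ comes from paths that visit $F^\delta$ at or after their first visit to $F'$. Apply the Markov property at the first such visit.
\end{proof}

\begin{lemma}\label{second}
Let $d\ge5$, $1\le m_0\le m$, and $f=\sum_{i=m_0}^mQ^i(x,\cdot)$. For every $F$,
\[
\int\ind\{\gamma\text{ meets }F\}\Big(\sum_jf(\gamma_j)\Big)^2d\nu\le6m\,\eta(m_0)h_F(x).
\]
\end{lemma}

\begin{proof}
We have $gf\le\eta(m_0)$ and $\sum_yf(y)h_F(y)\le mh_F(x)$. Bound the square by $2\sum_{j\le j'}f(\gamma_j)f(\gamma_{j'})$. The path visits $F$ by time $j$, between $j$ and $j'$, or after $j'$. By splitting and the Markov property, each case contributes at most $\sup gf\cdot\sum_yf(y)h_F(y)$ to the integral of the double sum.
\end{proof}

\subsection{Pivotal paths}\label{piv}
Let $U=\{o\}$, let $U'$ be the complement of a ball around $o$, and let $A$ be the event that a chain joins $U$ to $U'$. The cloud \emph{percolates} if $\PP(A)$ is bounded below uniformly in the ball. Let $K\supset U$ and $L\supset U'$ be the sets of vertices joined to $U$ and to $U'$. Write $\Eb[\,\cdot\,]=\EE[\ind_{A^c}\,\cdot\,]$.

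On $A^c$ the set $K$ is finite and disjoint from $L$. Let $p_K(x)$, $p_L(x)$ and $b(x)$ be the $\PT_x$-probabilities of meeting only $K$, only $L$, and both. Put
\[
M=M(K,L)=(1-s)\sum_xb(x),\qquad S=\sum_xp_K(x)p_L(x),\qquad Z=\sum_xh_K(x)h_L(x).
\]
Since $h_K=p_K+b$ and $h_L=p_L+b$,
\begin{equation}\label{ZS}
Z\le S+(T+1)M.
\end{equation}

We use two standard facts on Poisson processes \cite[Chapters 4 and 19]{LP}. The Mecke formula is $\EE\sum_{\gamma\in\omega}H(\gamma,\omega-\delta_\gamma)=\rho\int\EE H(\gamma,\omega)\,d\nu$. The Russo formula says that the derivative of $\PP(A)$ with respect to the intensity of $\gamma$ is $\PP(\omega\notin A,\ \omega+\delta_\gamma\in A)$. Only paths meeting the ball matter for $A$, and their intensity is a $C^1$ function of $(\rho,T)$ with values in $\ell^1$.

\begin{lemma}\label{russo}
We have $\partial_\rho\PP(A)=\Eb M$ and
\[
T\partial_T\PP(A)=\rho(1-s)\,\Eb\Big[M+2S-\sum_xb(x)^2\Big].
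\]
\end{lemma}

\begin{proof}
On $A^c$, adding $\gamma$ produces $A$ exactly when $\gamma$ meets $K$ and $L$. This gives the first formula. Next, $T\partial_T\nu(\gamma)=(1-s)(|\gamma|-2T)\nu(\gamma)$, where $|\gamma|$ is the length. By splitting,
\[
\int(|\gamma|+1)\ind\{\gamma\text{ meets }K\text{ and }L\}\,d\nu=\sum_x(2b-b^2+2p_Kp_L)(x).
\]
Subtract $(2T+1)M$ and use $\sum b=(T+1)M$.
\end{proof}

Let $\mathcal K$ be the set of paths meeting $K$ but not $L$, and define $\mathcal L$ symmetrically. Let $W$ be the $\nu\otimes\nu$-measure of intersecting pairs in $\mathcal K\times\mathcal L$.

\begin{lemma}\label{mecke}
The following bounds hold, as do those with $(K,U)$ and $(L,U')$ exchanged:
\begin{enumerate}
\item $\rho\,\Eb W\le\Eb M$;
\item $\rho\,\Eb M(U,L)\le\PP(A)$;
\item $\Eb\sum_{y\in K}h_L(y)\le2\rho\,\Eb Z+\rho^{-1}(T+1)\PP(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For disjoint $F,F'$, at most one path of $\omega$ both meets $F'$ and is indispensable for joining $F$ to $F'$. Indeed, it belongs to a given shortest chain from $F$ to $F'$, and only the last member of that chain meets $F'$. With the Mecke formula this gives (2).

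For (1), fix $\gamma'$ and apply the Mecke formula to the first path $\gamma$ of the pair. Adding $\gamma\in\mathcal K$ leaves $L$ unchanged, so $A$ still fails. If $\gamma$ meets $\gamma'\in\mathcal L$, then in the new configuration $\gamma'$ meets $K$ and $L$, and $\gamma$ is indispensable for joining $U$ to $\gamma'$. There is at most one such $\gamma$. Now integrate over $\gamma'$.

For (3), bound the terms $y\in U$ by \eqref{Mh} and (2). If $y\in K\setminus U$, the last path $\gamma$ of a shortest chain from $U$ to $y$ contains $y$ and meets $K(\omega-\delta_\gamma)$. Removing it does not change $L$. Apply the Mecke formula and $\nu(\gamma\ni y,\ \gamma\text{ meets }K)\le2h_K(y)$.
\end{proof}

\subsection{Exploration of a cluster}\label{expl}
Condition on $L$, with $o\notin L$. The paths avoiding $L$ keep their Poisson law, and $K$ is the cluster of $U$ among them. Enumerate all possible paths that meet the ball and avoid $L$, and set $K_0=U$. At step $n$, examine the first unexamined path $\gamma^n$ that meets $K_{n-1}$. Given the past, it is present with probability $\pi_n=1-e^{-\rho\nu(\gamma^n)}$. If it is present, put $K_n=K_{n-1}\cup\gamma^n$; otherwise put $K_n=K_{n-1}$. Then $K_n\uparrow K$, and every path of $\mathcal K$ is eventually examined. Given $K$, we can explore $L$ in the same way.

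\section{Percolation up to a Constant Factor}\label{s3}

In this section $\mathsf P$ may be any symmetric stochastic matrix of finite range on $G$, and each path joins the vertices it visits. Section \ref{piv} applies without change. Define
\[
B(T)=\sum_{n\ge0}(n+1)s^nq(n),\qquad \lambda=\frac{\rho(T+1)}{B(T)}.
\]

\begin{lemma}\label{short}
There is an absolute constant $C$ such that
\[
\Eb S\le C\max(\lambda^{-1/6},\lambda^{-1})\,(T+1)\,\Eb M.
\]
This remains true if an independent second cloud is also used to form $A$, $K$ and $L$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1/2$. We first bound the contribution of $O_K=\{y\notin K:h_K(y)>1-\delta\}$. Let $g_K$ be the Green function of the walk with additional killing on $K$. A last-exit decomposition gives $p_L=g_Ke$, where $e(z)$ is $\ind_L(z)$ times the probability of avoiding $K$ and never returning to $L$. Splitting at the last visit to $L$ shows that $\sum_ze(z)h_K(z)\le M$.

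On $O_K$ we have $g_K1=(T+1)(1-h_K)\le\delta(T+1)$. The walk from $z$ reaches $O_K$ before $K$ with probability at most $2h_K(z)$. Hence
\[
\sum_{y\in O_K}p_L(y)=\sum_ze(z)\,g_K\ind_{O_K}(z)\le2\delta(T+1)M.
\]
The same holds with $K$ and $L$ exchanged. So if $O=\{h_K\le1-\delta,\ h_L\le1-\delta\}$ and $S_O=\sum_Op_Kp_L$, then $S\le S_O+4\delta(T+1)M$.

We bound $S_O$ by the second moment method for intersections, as in \cite{Law}. For $(\gamma,\gamma')\in\mathcal K\times\mathcal L$, let $I$ count the pairs $(i,j)$ such that $\gamma_i=\gamma'_j\in O$, $\gamma[0,i]$ meets $K$, and $\gamma'[0,j]$ meets $L$. By splitting,
\begin{align*}
\iint I\,d\nu\,d\nu&=\sum_Op_K(1-h_L)\,p_L(1-h_K)\ge\delta^2S_O,\\
\iint I^2\,d\nu\,d\nu&\le2\sum_{y,z}h_K(y)g(y,z)^2\big(h_L(y)+h_L(z)\big)\le8B(T)Z.
\end{align*}
The last step uses that, for $h=h_L$ or $h=1$,
\[
\sum_zg(y,z)^2h(z)\le2\sum_{j\le n}s^nq(n)\,Q^jh(y)\le2B(T)h(y).
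\]
By Cauchy--Schwarz, $\delta^4S_O^2\le8B(T)ZW$.

Put $v=\Eb S/((T+1)\Eb M)$. Lemma \ref{mecke}(1), whose proof allows a second cloud, and \eqref{ZS} give
\[
v\le4\delta+\delta^{-2}\sqrt{8(1+v)/\lambda}.
\]
Take $\delta=\min(1/2,\lambda^{-1/6})$.
\end{proof}

\begin{proposition}\label{crude}
Suppose that $\sum_nq(n)<\infty$, $T\ge1$, and $B(t)\le\beta(t+1)(T/t)^{1/4}$ for all $t\ge T$. Then the cloud with parameters $(C_0\beta,T)$ percolates, where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
At parameters $(\rho,t)$ with $\rho\ge\beta$ and $t\ge T$, we have $\lambda\ge(t/T)^{1/4}$. Lemmas \ref{russo} and \ref{short} give
\[
t\partial_t\PP(A)\le C(T/t)^{1/24}\rho\,\partial_\rho\PP(A).
\]
So $\PP(A)$ is non-increasing along the curve $\rho(t)=\beta\exp(24C(T/t)^{1/24})$. As $t\to\infty$, the $\nu$-measure of paths that visit $o$ and later $U'$ has lower limit at least $1/\sum_nq(n)$. Thus at $t=T$ we have $\PP(A)\ge1-\exp(-\beta/\sum_nq(n))$, whatever the ball.
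\end{proof}

For simple random walk and large $T$, \eqref{hk} bounds $B(T)$ by $C\sqrt T$, $C\log T$ or $C$, according as $d=3$, $d=4$ or $d\ge5$. Therefore
\begin{equation}\label{upper}
\rho_*(T)\le CT^{-1/2},\qquad \rho_*(T)\le CT^{-1}\log T,\qquad \rho_*(T)\le CT^{-1}
\end{equation}
in the three cases. Comparison with Lemma \ref{branch} shows that $\kappa>0$ when $d\ge5$.

\section{Definition of Good Paths}\label{s4}

In Sections \ref{s4}--\ref{s6} we assume $d\ge5$, fix $\varepsilon\in(0,1)$, and suppose that
\begin{equation}\label{range}
1+\varepsilon\le2\rho\kappa T\le1+2\varepsilon.
\end{equation}
We choose $a>0$ small in terms of $\varepsilon$, then $\ell$ with $\eta(\ell)\le a\kappa$, and put $\delta=a\kappa/(4\ell^2)$. Finally $T$ is taken large.

A cluster need not be supercritical along an atypical path, so we use a walk that never produces such paths. For a path $\sigma$ of length $\ell$, let
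\[
\psi(\sigma)=\ind\{\sigma_0\notin\sigma[1,\ell]\}\,P\big(Y[1,\infty)\cap(\sigma\cup Y'[0,\infty))=\emptyset\big),
\]
where $Y,Y'$ are independent simple random walks from $\sigma_0$.

\begin{definition}
Let $r=\lceil\log^2T\rceil$. A path $\sigma$ of length $r$ is \emph{good} if both it and its reversal satisfy
\[
\sum_{i=1}^{r-1-\ell}\psi(\sigma[i,i+\ell])\ge(1-a)\kappa r.
\]
Let $R(x,y)=P_x(X_r=y\mid X[0,r]\text{ is good})$.
\end{definition}

\begin{lemma}\label{good}
The path $X[0,r]$ is good with probability at least $1-Ce^{-cr}$. The matrix $R$ is symmetric and stochastic, and $\sup_{x,y}R^n(x,y)\le C(n+1)^{-5/2}$.
\end{lemma}

\begin{proof}
Clearly $E_o\psi(X[0,\ell])\ge\kappa$. For the reversal $\overleftarrow X$ of $X[0,\ell]$, write the capacity of a killed walk as a sum of escape probabilities over the first visits to its sites. Lemma \ref{branch} gives $(T+1)\kappa_T\le\ell+(T+1)E_o\psi_T(\overleftarrow X)$, where $\psi_T$ is defined like $\psi$ with killed walks $Y,Y'$. Letting $T\to\infty$ gives $E_o\psi(\overleftarrow X)\ge\kappa$.

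By transitivity, the summands in the definition are i.i.d.\ along each residue class modulo $\ell$. Hoeffding's inequality gives the first claim.

Goodness is invariant under reversal and ignores the first and last steps. So $R=\mathsf PR'\mathsf P$ with $R'$ symmetric and stochastic. We now use Nash's argument. Let $f=R^k\ind_x$ and $v_k=\|f\|_2^2$. The spectral theorem and $\|Rf\|_2\le\|\mathsf Pf\|_2$ give
\[
v_k\le\|\mathsf P^nf\|_2^2+n\big(\|f\|_2^2-\|\mathsf Pf\|_2^2\big)\le q(2n)+n(v_k-v_{k+1}).
\]
Taking $n$ of order $v_k^{-2/5}$ gives $v_k-v_{k+1}\ge cv_k^{7/5}$. Hence $v_k\le C(k+1)^{-5/2}$, and Cauchy--Schwarz finishes the proof.
\end{proof}

Put $J=\lfloor aT/r\rfloor$, $m=Jr$ and $m_0=\lceil aJ\rceil r$. A \emph{block} is a concatenation of $J$ good paths. Every block satisfies
\begin{equation}\label{block}
\sum_{i=m_0}^{m-\ell}\psi(\sigma[i,i+\ell])\ge(1-3a)\kappa m.
\end{equation}
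The path $X[0,m]$ is a block with probability $1-o(1)$. Let $\Pi_x$ be its law under $P_x$ conditioned on this event. A block is \emph{free} if it avoids $K^\delta\cup L^\delta$. Define
\[
R_\circ f(x)=\Pi_x[f(\sigma_m);\ \sigma\text{ is free}].
\]

\section{Clusters Grow along Good Paths}\label{s5}

In this section and the next we add to FRI an independent cloud for the matrix $R$, with mean length $T_2=T^{11/10}$ and any intensity. Both clouds are used to form $A$, $K$ and $L$. The quantities $h_F,p_K,b,M,Z$ still refer to simple random walk with mean length $T$.

\begin{proposition}\label{step}
On $A^c$ there are random variables $\xi(x)$ such that, with $\theta=\varepsilon a/2$,
\begin{equation}\label{super}
h_K\ge(1+\theta)R_\circ p_K+\xi.
\end{equation}
They satisfy $\EE[\xi(x)\mid L]=0$ and
\[
\EE[\,|\xi(x)|\mid L]\le2\EE[h_K(x)\mid L],\qquad \EE[\xi(x)^2\mid L]\le CT^{-1/2}\EE[h_K(x)\mid L].
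\]
\end{proposition}

\begin{proof}
\emph{The martingale.} Fix $x$ and $L$, and let
\[
\varphi(F)=\PT_x(X\text{ avoids }L,\ X[m_0,m]\text{ meets }F).
\]
Run the exploration of Section \ref{expl} with both clouds. Summing over the steps that examine FRI paths, define
\[
\Delta_n=\varphi(K_{n-1}\cup\gamma^n)-\varphi(K_{n-1}),\qquad \xi_0=\sum_n\Delta_n\big(\ind\{\gamma^n\text{ is present}\}-\pi_n\big).
\]
The sum of $\Delta_n$ over present paths is at most $\varphi(K)\le h_K(x)$. This gives the two first-moment claims for $\xi_0$. The second moment is at most $\EE[\sum_n\pi_n\Delta_n^2\mid L]$, which by Lemma \ref{second} is at most $6\rho m\eta(m_0)\EE[h_K(x)\mid L]$. This is the required bound.

We have $\pi_n\ge(1-o(1))\rho\nu(\gamma^n)$ uniformly. Since every path of $\mathcal K$ is examined,
\begin{equation}\label{comp}
\varphi(K)\ge\xi_0+(1-o(1))\rho\Gamma,\qquad
\Gamma=\int_{\mathcal K}\PT_x(X\text{ avoids }K\cup L,\ X[m_0,m]\text{ meets }\gamma)\,d\nu.
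\end{equation}

\emph{The compensator.} Let $\zeta$ be a killed walk from $x$. Let $\mathcal E$ be the event that $\zeta$ survives $m$ steps, $\zeta[0,m]$ is a free block, and $\zeta\in\mathcal K$. For $m_0\le i\le m-\ell$, put $y=\zeta_i$, let $\alpha$ be the part of $\zeta$ from time $i$ on, and let $Y,Y'$ be independent killed walks from $y$. Let $\mathcal E_i$ be the event that $\mathcal E$ holds and
\begin{itemize}
\item $\alpha$ does not return to $y$;
\item $Y$ and $Y'$ avoid $K\cup L$;
\item $Y$ avoids $\alpha\cup Y'$ after time $0$.
\end{itemize}
On $\mathcal E_i$, let $X$ be $\zeta[0,i]$ followed by $Y$. Let $\gamma$ be the reversal of $Y'$ followed by $\alpha$, in either orientation. Then $(X,\gamma)$ is counted in $\Gamma$, and its weight equals the probability of $(\zeta,Y,Y')$.

This map is injective. The time $i$ is the last time at which $X$ lies on $\gamma$. All visits of $\gamma$ to $K$ lie on one side of all its visits to $y$, which determines the orientation. Finally $\alpha$ starts at the last visit to $y$ in that orientation. Hence $\Gamma\ge2\sum_iP(\mathcal E_i)$.

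Given $\zeta\in\mathcal E$, the probability of $\mathcal E_i$ is at least
\[
\psi(\zeta[i,i+\ell])-4\delta-P(Y\text{ meets }\alpha(\ell,\infty)\mid\zeta).
\]
To control the last term, we claim that for $y\notin K^\delta$ and independent killed walks $\alpha,Y$ from $y$,
\begin{equation}\label{late}
P\big(\alpha\text{ meets }K,\ Y\text{ meets }\alpha(\ell,\infty)\big)\le(3\eta(\ell)+\ell^2\delta)h_K(y)\le4a\kappa h_K(y).
\end{equation}
Suppose that $Y_k=\alpha_j$ with $j>\ell$. The case where $\alpha$ visits $K$ at or after time $j$ contributes at most
\[
\sum_{j>\ell,\,k\ge0}\sum_zQ^j(y,z)Q^k(y,z)h_K(z)\le\sum_{j>\ell,\,k\ge0}q(\max(j,k))h_K(y)\le2\eta(\ell)h_K(y).
\]
Otherwise $Y$ meets the part of $\alpha$ after its first visit $z$ to $K$. Given $z$, this has probability at most $\sum_n(n+1)Q^n(y,z)\le\ell^2\delta+\eta(\ell)$, because $Q^n(y,z)\le h_K(y)\le\delta$. This proves \eqref{late}.

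Sum over $i$, using \eqref{block} and $Q^ih_K\le h_K$. We obtain
\[
\Gamma\ge2\kappa m\big[(1-4a)P(\mathcal E)-4ah_K(x)\big].
\]

\emph{Conclusion.} The event defining $\varphi(K)$ is disjoint from $\mathcal E$, so $h_K(x)\ge\varphi(K)+P(\mathcal E)$. Also
\[
P(\mathcal E)=(1-o(1))s^mR_\circ p_K(x)\ge(1-a-o(1))R_\circ p_K(x).
\]
By \eqref{range}, $(1+\varepsilon)a-o(1)\le2\rho\kappa m\le3a$. So \eqref{comp} gives
\[
(1+12a^2)h_K(x)\ge\xi_0+(1+\varepsilon a-C_1a^2)R_\circ p_K(x)
\]
with an absolute constant $C_1$. Take $\xi(x)=\xi_0/(1+12a^2)$ and $a$ small.
\end{proof}

\section{Comparison and proof of Theorem \ref{t1}}\label{s6}

Let $M_2$ be the analogue of $M(K,L)$ for the second cloud.

\begin{proposition}\label{compare}
Under \eqref{range}, $\Eb M_2\le Cr\,\Eb M$ for all large $T$.
\end{proposition}

\begin{proof}
Consider a two-sided sequence of blocks $\sigma^j$, where $\sigma^j$ runs from $x_j$ to $x_{j+1}$ and has law $\Pi_{x_j}$. Let $\mathbf Q$ be its law when $x_0$ is distributed according to counting measure. It is stationary and reversible. Put
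\[
s_2=\frac{T_2}{T_2+1},\qquad z=s_2^J,\qquad t=\frac1{1-z}.
\]
Then $(1-s_2)t\le2/J$ and $t\le CT^{1/10}r$. Define
\[
\av f=\sum_{j\ge0}z^j\,\mathbf Q\big[f(x_j);\ \sigma^{-1}\text{ meets }L^\delta,\ \sigma^0,\dots,\sigma^{j-1}\text{ are free}\big].
\]
Define $\av f_L$ in the same way, with ``are free'' replaced by ``avoid $L^\delta$''. The measure $\av\cdot_L$ depends only on $L$. There is at most one most recent block meeting $L^\delta$, so stationarity gives
\[
\av f\le\av f_L\le\sum_xf(x)\qquad(f\ge0).
\]

Let $\mathcal V=\av{\Pi_\cdot(\sigma\text{ meets }K^\delta)}$. The Markov property gives
\begin{equation}\label{hit}
\Pi_x(\sigma\text{ meets }F^\delta)\le Ch_F(x),
\end{equation}
so $\mathcal V\le C\av{h_K}$. Decomposing at the first block that meets $K^\delta$ shows that $\av\cdot_L-\av\cdot$ is a positive measure of mass at most $t\mathcal V$. In particular $\av{h_K}_L\le Ct\av{h_K}$.

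Now apply $\av\cdot$ to \eqref{super}. Shifting $j$ by one shows that $\av{R_\circ p_K}$ is at least $\av{p_K}$ minus its term $j=0$. By reversibility and \eqref{hit}, that term is at most $CZ$. Since $\av{p_K}\ge\av{h_K}-\sum b$, we get
\begin{equation}\label{av}
\theta\av{h_K}\le C\big(Z+(T+1)M\big)-\av\xi.
\end{equation}
Proposition \ref{step} gives $\Eb\av\xi_L=0$. By Cauchy--Schwarz,
\[
-\Eb\av\xi=\Eb\big[\av\xi_L-\av\xi\big]\le\big(t\,\Eb\mathcal V\cdot\Eb\av{\xi^2}_L\big)^{1/2}\le CtT^{-1/4}\,\Eb\av{h_K}.
\]
Here $tT^{-1/4}\to0$, and $\Eb\av{h_K}$ is finite because $K$ lies in the ball. So this term can be absorbed in the left side of \eqref{av}. By \eqref{range}, the parameter $\lambda$ in Lemma \ref{short} is bounded below. That lemma and \eqref{ZS} give
\begin{equation}\label{V}
\Eb\mathcal V\le CT\,\Eb M.
\end{equation}

It remains to compare $M_2$ with $\mathcal V$. Let $j_*$ be the first index such that $\sigma^0,\dots,\sigma^{j_*}$ together meet $K^\delta$ and $L^\delta$. Each block contains $J$ steps of the $R$-walk, so $M_2\le(1-s_2)\mathbf Q[z^{j_*}]$. Either $\sigma^{j_*}$ meets both sets, or it meets one and is separated by free blocks from an earlier block meeting the other. Sum over the starting index of this pattern and use reversibility:
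\[
M_2\le(1-s_2)\,t\,\big[\mathbf Q(\sigma^0\text{ meets }K^\delta\text{ and }L^\delta)+2\mathcal V\big].
\]
The first term in brackets is at most $CT\,M(K^\delta,L^\delta)$, which is at most $CTM$ by two applications of Lemma \ref{thick}. Now use \eqref{V} and $T/J\le Cr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{good} and Proposition \ref{crude}, the second cloud percolates on its own at an intensity $\rho_2\le C/T_2$. Let $C_2$ be the constant of Proposition \ref{compare}. For $0\le v\le1$, give FRI and the second cloud the intensities
\[
\frac{1+\varepsilon}{2\kappa T}+vC_2r\rho_2\qquad\text{and}\qquad(1-v)\rho_2.
\]
Since $r\rho_2=o(1/T)$, \eqref{range} holds throughout. By the Russo formula,
\[
\frac d{dv}\PP(A)=\rho_2\big(C_2r\,\Eb M-\Eb M_2\big)\ge0.
\]
So FRI alone percolates at $v=1$, and $2\kappa T\rho_*(T)\le1+2\varepsilon$ for large $T$. Lemma \ref{branch} gives the matching lower bound.
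\end{proof}

\section{Uniqueness of the Critical Length}\label{s7}

We keep $d\ge5$, return to a single cloud, and discard the parameters of Section \ref{s4}. The negative term in Lemma \ref{russo} matters only where a cluster is easy to hit. We show that this is rare when $\mu$ is close to $1$, even relative to the chance that the cluster is hit at all.

Put $m_0=\lceil T^{3/4}\rceil$ and
\[
\tilde h_F(x)=Q^{m_0}h_F(x)=\PT_x(X[m_0,\infty)\text{ meets }F).
\]
Note that $\rho(T+1)\le1/\kappa$ whenever $\mu\le2$.

\begin{lemma}\label{sparse}
For every $\delta\in(0,1)$ there are $\varepsilon\in(0,1)$ and $a\in(0,\delta)$ with the following property. If $T$ is large, $\mu\le1+\varepsilon$ and $\tilde h_F(x)\le2a$, then the cluster $\mathcal C$ of $F$ satisfies $\PP(\tilde h_{\mathcal C}(x)>\delta)\le a\delta/2$.
\end{lemma}

\begin{proof}
Let $Y=X[m_0,\infty)$, where $X$ is a killed walk from $x$ independent of $\omega$. Consider the generations $F_j$ started from $F_0=Y$. By Lemma \ref{branch}, $(1+\varepsilon)^{-j}\rho\capT(F_j)$ is a supermartingale with initial mean at most $1$. If $\rho\capT(F_j)\le H$, the next generation is empty with probability at least $e^{-H}$. So when $(1+\varepsilon)^{k_0}\le2$, the cluster of $Y$ contains at least $k$ paths with probability at most
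\[
\frac2H+(1-e^{-H})^{k_0}+\frac{2k_0}k.
\]
Choose $H,k_0,k,\varepsilon$ in this order to make this at most $\delta/4$.

The paths through two given vertices $y,y'$ have $\nu$-measure at most $2g(y,y')$. Hence a chain of $j$ distinct paths joins $Y$ to $F$ with probability at most
\[
(2\rho g)^j\tilde h_F(x)\le(2/\kappa)^jE\min(1,2as^{-N_j}).
\]
Here $N_j$ is a sum of $j$ independent geometric variables of mean $T$, and we used $Q\tilde h_F\le\tilde h_F$. The variables $s^{-N_j}\le e^{N_j/T}$ are tight as $T$ varies. So for small $a$ the sum over $0\le j\le k$ is at most $\delta/4$.

Let $\mathcal E(Y)$ be the event that the cluster of $Y$ has at least $k$ distinct paths, or that at most $k$ paths join $Y$ to $F$. It has probability at most $\delta/2$, and it holds if $Y$ meets $\mathcal C$. It is increasing and is witnessed by at most $k$ paths.

Take independent copies $Y^1,\dots,Y^n$. Their witnesses are disjoint unless two copies are joined by at most $2k$ paths. The same first-moment bound shows that this has probability at most
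\[
C_kn^2(T+1)\sum_{i\ge m_0}q(i)\le C'_kn^2T^{-1/8}.
\]
The BK inequality \cite[Section 2.3]{Gri} bounds the probability of disjoint occurrence by the product of the probabilities. Applying it given the walks, we get
\[
\EE[\tilde h_{\mathcal C}(x)^n]\le(\delta/2)^n+C'_kn^2T^{-1/8}.
\]
Use Markov's inequality, taking first $n$ and then $T$ large.
\end{proof}

\begin{lemma}\label{thin}
Take $\delta,\varepsilon,a$ as in Lemma \ref{sparse}. If $T$ is large, $\mu\le1+\varepsilon$ and $x\notin U^a$, then on $A^c$
\[
\PP(\tilde h_K(x)>\delta\mid L)\le\delta\,\EE[h_K(x)\mid L].
\]
The same holds with $(K,U)$ and $(L,U')$ exchanged.
\end{lemma}

\begin{proof}
All probabilities are conditional on $L$. Call $\gamma$ \emph{large} if $\tilde h_\gamma(x)>a$. Choose $m_0\le m\le CT$ with $s^m\le a/2$. In the notation of Lemma \ref{second}, a large path has $\sum_jf(\gamma_j)>a/2$. So the exploration finds a large path with probability at most
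\[
24a^{-2}\rho m\,\eta(m_0)\,\EE h_K(x)=o(1)\,\EE h_K(x).
\]

Let $\tau$ be the first $n$ with $\tilde h_{K_n}(x)>a$. Then $\tau\ge1$ and $\PP(\tau<\infty)\le\EE h_K(x)/a$. If $\gamma^\tau$ is not large, then $\tilde h_{K_\tau}(x)\le2a$. Given the exploration up to time $\tau$, the set $K$ is dominated by the cluster of $K_\tau$ in an independent FRI. Lemma \ref{sparse} therefore bounds the remaining probability by $(\delta/2)\EE h_K(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $1/2\le\mu\le1+\varepsilon$ and that $T$ is large. Below, $C(T)$ is locally bounded in $T$ and independent of the ball. By \eqref{Mh} and Lemma \ref{mecke}(3),
\begin{equation}\label{MZ}
\Eb\sum_xb(x)=(T+1)\Eb M\le\frac4\kappa\Eb Z+C(T)\PP(A).
\end{equation}
Use $h_K\le\tilde h_K+\sum_{i<m_0}Q^i\ind_K$, together with $b\le h_L$ and $Q^ih_L\le h_L$. This gives
\[
\sum_xb\,h_K\le m_0\sum_{y\in K}h_L(y)+\delta\sum_xb+\sum_xh_L\ind\{\tilde h_K>\delta\}.
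\]
We bound the first sum by Lemma \ref{mecke}(3) and the second by \eqref{MZ}. In the third we use Lemma \ref{thin} for $x\notin U^a$. The vertices of $U^a$ contribute at most $C(T)\PP(A)$, by \eqref{Mh} and Lemmas \ref{thick} and \ref{mecke}(2). Thus
\[
\Eb\sum_xb\,h_K\le\Big(2\rho m_0+\frac{4\delta}\kappa+\delta\Big)\Eb Z+C(T)\PP(A).
\]
Take $\delta=\kappa/25$, so that the bracket is at most $1/4$ for large $T$. The same bound holds for $\sum b\,h_L$.

We have $2p_Kp_L-b^2\ge2h_Kh_L-2b(h_K+h_L)$. Lemma \ref{russo} and \eqref{MZ} now give
\begin{equation}\label{diff}
T\partial_T\PP(A)\ge\rho(1-s)\Eb Z-C(T)\PP(A)\ge\frac\kappa4\rho\,\partial_\rho\PP(A)-C(T)\PP(A).
\end{equation}

By Theorem \ref{t1} and Lemma \ref{branch}, for $T\ge T_*$ and $\rho$ slightly above $\rho_*(T)$ we have $1\le\mu\le1+\varepsilon/2$. So \eqref{diff} holds along the curve $\rho(t)=\rho(T/t)^{\kappa/4}$ for $T\le t\le(1+\varepsilon/4)T$. By Gronwall's inequality, $\PP(A)$ decreases along this curve by at most a factor independent of the ball. Hence $\rho_*(t)\le\rho_*(T)(T/t)^{\kappa/4}$. Iteration proves the first assertion.

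In particular $\rho_*$ decreases strictly to $0$ on $[T_*,\infty)$. By Lemma \ref{branch}, $\rho_*\ge1/(2T_*+2)$ on $(0,T_*]$. For $Du$ below this value, $T_c(u)=\inf\{T:\rho_*(T)<Du\}$ has the stated property. Its asymptotics follow from Theorem \ref{t1}.
\end{proof}

\section{Subcritical Phase and Re-entrance}\label{s8}

\begin{proof}[Proof of Theorem \ref{t3}]
The upper bounds are in \eqref{upper}. By Lemma \ref{branch}, it remains to bound
\[
\Lambda=E_o^{(T)}\capT(X)=(1-s)\sum_x(\PT_o\otimes\PT_x)(X\cap X'\ne\emptyset).
\]
For an intersection, one walk must travel half the distance from $o$ to $x$. The Gaussian upper bound therefore gives $\Lambda\le CT^{d/2-1}$. This settles $d=3$.

Let $d=4$ and $\Xi_i=\sum_{j\ge i}g(X_i,X_j)$. Outside an event of probability $CT^{-1/2}$, the walk survives until it leaves the ball of radius $T^{1/4}$. Between leaving the balls of radii $2^k$ and $2^{k+1}\le T^{1/4}$, the unkilled walk spends time at least $c4^k$ with conditional probability at least $1/2$. During this time $g(o,\cdot)\ge c4^{-k}$. Hence $\PT_o(\Xi_0<c\log T)\le CT^{-c'}$.

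Let $e(y)\le1$ be the killed escape probability from the range of $X$ at $y\in X$. Then $\sum_ye(y)=\capT(X)$, and $\sum_ye(y)g(y,X_j)=1$ for every $j$. Summing over $j$ gives
\[
\capT(X)\le\frac{|X|+1}{c\log T}+\#\{i:\Xi_i<c\log T\}.
\]
So $\Lambda\le CT/\log T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Here $D=2(N+d-1)$ and $\rho=N^{1/8}$. Percolation for large $T$ follows from \eqref{upper}.

At $T=1$, the paths of length one join neighbours $x,y$ independently with probability $1-e^{-\rho\mathsf P(x,y)/4}$. For large $N$, these probabilities in the first two coordinate directions satisfy $p_1\ge1-e^{-\rho/9}$ and $p_2\ge cN^{-7/8}$. Hence $p_1+p_2>1$. Anisotropic bond percolation on $\mathbb Z^2$ has an infinite cluster under this condition \cite[Section 11.9]{Gri}.

Let $T=N^{3/8}$. By translation invariance, $\Lambda=(1-s)E\,\#(X-X')$, where $X-X'$ is the difference set of the ranges of two independent killed walks from the origin. If both walks move only in the first direction, this set is an interval, and this case contributes at most $C\sqrt T$ to the expectation. Given the lengths, the other case has probability at most $C(|X|+|X'|)/N$. The set never has more than $(|X|+1)(|X'|+1)$ elements. With $C$ depending only on $d$, we obtain
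\[
\mu=2\rho\Lambda\le C\rho\Big(T^{-1/2}+\frac{T^2}N\Big)=C\big(N^{-1/16}+N^{-1/8}\big).
\]
For large $N$ this is less than $1$, and Lemma \ref{branch} shows that there is no infinite cluster.
\end{proof}

\end{document}
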